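\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the Mojarrad--Vlachos bound for the Erd\H{o}s--Szekeres conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $ES(n)$ for the least number of points in general position in the plane that forces a convex $n$-gon. In 2015, Mojarrad and Vlachos showed that
$$ES(n) \le \binom{2n-5}{n-2}-\binom{2n-8}{n-3}+2.$$
We give a short, self-contained proof. A greedy coloring splits the point set into three parts, and the result follows by adding up the classical cup-cap bounds for these parts.
\end{abstract}

\section{Introduction}

Answering a question of Esther Klein, Erd\H{o}s and Szekeres \cite{ES35} showed in 1935 that every sufficiently large planar set in general position contains the vertices of a convex $n$-gon. For the least sufficient size $ES(n)$, their papers \cite{ES35,ES61} give $2^{n-2}+1\le ES(n)\le\binom{2n-4}{n-2}+1$, and they conjectured that the first inequality is an equality.

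The upper bound was first lowered in 1998, by Chung and Graham \cite{CG}, by Kleitman and Pachter \cite{KP}, and by T\'oth and Valtr \cite{TV98}, who later reached $\binom{2n-5}{n-2}+1$ in \cite{TV05}. In 2015, Vlachos \cite{V} gained a further factor of $29/32+o(1)$. Norin and Yuditsky \cite{NY} improved this factor to $7/8+o(1)$, and Mojarrad and Vlachos \cite{MV} obtained the same factor in the following exact form. They state it for $n\ge6$; the proof below covers $n=5$ as well.

\begin{theorem}[Mojarrad and Vlachos \cite{MV}] \label{main}
For every $n\ge5$,
$$ES(n) \le \binom{2n-5}{n-2}-\binom{2n-8}{n-3}+2.$$
\end{theorem}

Since then, Suk \cite{S} has proved that $ES(n)=2^{n+o(n)}$, and the error term has been reduced by Holmsen, Mojarrad, Pach and Tardos \cite{HMPT} and by Hu, Shao and Shen \cite{HSS}. These asymptotic results are far stronger for large $n$, but they do not give Theorem \ref{main} for every $n$.

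The purpose of this paper is a simpler proof of Theorem \ref{main}. Like the arguments in \cite{V,NY,MV}, it rests on a configuration of two cups and a cap, due to Vlachos, which is forbidden \emph{unless two particular points of it coincide}. Much of the earlier work goes into avoiding this coincidence. In \cite{MV}, this takes an auxiliary extremal function, a double induction with two base cases of seven geometric cases each, and a repeated extraction of special points. In \cite{NY}, a second geometric argument shows that the coincidence is rare, the offending points are deleted, and the others are counted through two encodings by words. Because of the deletion, that proof yields only the asymptotic form of the bound.

Our contribution is a one-line coloring rule which gives the two points different colors. It replaces all of these steps, and it explains the bound as a sum of three ordinary cup-cap numbers (Theorem \ref{three}). We also reduce the analysis of Vlachos' configuration to three short cases.

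Section 2 recalls the cup-cap theorem of \cite{ES35}. Section 3 contains the whole of the new argument. In Section 4 we finish with the projective transformation of \cite{TV98}. Everything we use is proved here, including these two classical tools.

\section{Preliminary results}

All point sets are finite and have no three points on a line. In Sections 2 and 3, their points also have distinct $x$-coordinates. We write $\sigma(pq)$ for the slope of the line $pq$.

\begin{definition}[Cups, caps and free sets]
Let $m,l\ge2$. A sequence $p_1\dots p_m$ of points, listed from left to right, is an \emph{$m$-cup} if the slopes $\sigma(p_ip_{i+1})$ increase, and an \emph{$m$-cap} if they decrease. It \emph{starts} at $p_1$ and \emph{ends} at $p_m$. A set with neither an $m$-cup nor an $l$-cap is \emph{$(m,l)$-free}.
\end{definition}

Two points form both a cup and a cap, and three points form exactly one of the two. A cup is in convex position, and its subsequences are cups. An $(n-1)$-cup and a $3$-cap with the same two endpoints are the lower and upper boundaries of a convex $n$-gon.

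\begin{lemma}[\cite{ES35}] \label{ext}
If a cup ends where a cap starts, then the cup extends to the right by the second point of the cap, or the cap extends to the left by the second last point of the cup. The same holds with the words cup and cap exchanged.
\end{lemma}
\begin{proof}
The common point and its two neighbors form a cup or a cap. In the first case the cup extends, and in the second the cap does.
\end{proof}

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES35}] \label{cupcap}
For $m,l\ge2$, an $(m,l)$-free set has at most $\binom{m+l-4}{m-2}$ points.
\end{theorem}
\begin{proof}
If $m=2$ or $l=2$, the set has at most one point. Otherwise, the points that start an $(m-1)$-cup form an $(m,l-1)$-free set by Lemma \ref{ext}, and the other points form an $(m-1,l)$-free set. Induction on $m+l$ and Pascal's rule give the bound.
\end{proof}

\section{Properties of the greedy coloring}

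Throughout this section, $n\ge5$ and $S$ is a set with no $(n-1)$-cap and no convex $n$-gon. In particular, $S$ has no $n$-cup. All cups and caps are taken in $S$.

\begin{definition}[Greedy coloring] \label{col}
Go through $S$ from right to left. Color a point \emph{red} if it starts an $(n-1)$-cup that ends at a blue point, and \emph{blue} otherwise.
\end{definition}

This is the standard construction of the kernel of an acyclic digraph, applied to the pairs of endpoints of $(n-1)$-cups. It is designed to be used with the next lemma, which describes Vlachos' configuration. In this form the lemma appears in \cite[Section 2]{MV} and \cite[Claim 3.3]{NY}, and our proof condenses the case analyses of \cite{V,NY,MV}.

\begin{lemma} \label{conf}
Suppose that a point $q$ ends an $(n-2)$-cup $V$, and starts both an $(n-2)$-cap $U$ and an $(n-1)$-cup $W$. Then the second point of $U$ is the last point of $W$.
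\end{lemma}
\begin{proof}
Write $V=\dots vq$, $U=quu'\dots$ and $W=q\dots wz$. We first observe:
\begin{itemize}
\item[$(*)$] \emph{If a cup ends at a point $t$ that is to the left of $u$ and not above the line $qu$, then it extends to the right by $u$.}
\end{itemize}
Indeed, $\sigma(tu)\ge\sigma(qu)>\sigma(uu')$, so replacing $q$ by $t$ in $U$ gives an $(n-2)$-cap starting at $t$. This cap cannot be extended, so $(*)$ follows from Lemma \ref{ext}.

In particular, $Vu$ is an $(n-1)$-cup. If $z\ne u$, we are in one of three cases, and each gives a contradiction.

\medskip
\noindent\textbf{Case a:} \emph{$z$ is to the right of $u$.}
The $n$ points $Vuz$ do not form a cup, so $quz$ is a cap. Together with $W$, it forms a convex $n$-gon.

\medskip
\noindent\textbf{Case b:} \emph{$z$ is to the left of $u$ and below the line $qu$.}
By $(*)$, $Wu$ is an $n$-cup.

\medskip
\noindent\textbf{Case c:} \emph{$z$ is to the left of $u$ and above the line $qu$.}
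Both $V$ and $qwz$ are cups, but the $n$ points $Vwz$ do not form a cup. Hence $\sigma(qw)<\sigma(vq)<\sigma(qu)$, so $w$ is below the line $qu$. By $(*)$, replacing $z$ by $u$ in $W$ gives an $(n-1)$-cup from $q$ to $u$. Together with the cap $qzu$, it forms a convex $n$-gon.
\end{proof}

\begin{theorem} \label{three}
The set $S$ can be partitioned into an $(n-1,n-1)$-free set, an $(n,n-3)$-free set and an $(n-2,n-2)$-free set.
\end{theorem}
\begin{proof}
Call a cap red if all its points are red. Let $B$ be the set of blue points, $Y$ the set of points that start a red $(n-3)$-cap, and $X$ the set of the remaining red points.

An $(n-1)$-cup that ends at a blue point starts at a red one, so $B$ is $(n-1,n-1)$-free. The set $X$ is $(n,n-3)$-free by its definition. It remains to show that $Y$ is $(n-2,n-2)$-free.

Each red point starts an $(n-1)$-cup, and such a cup cannot be extended. So by Lemma \ref{ext}, every red cap extends to the right by a point of $S$. Since $S$ has no $(n-1)$-cap, $Y$ has no $(n-2)$-cap.

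Finally, suppose that an $(n-2)$-cup ends at a point $q\in Y$. Extend a red $(n-3)$-cap starting at $q$ to the right, to get an $(n-2)$-cap $U$. As $n-3\ge2$, the second point of $U$ is red. Being red, $q$ also starts an $(n-1)$-cup $W$ whose last point is blue. By Lemma \ref{conf}, this red point and this blue point are the same, which is absurd. So $Y$ has no $(n-2)$-cup.
\end{proof}

\section{Return to the main problem}

To apply Theorem \ref{three} we must get rid of the $(n-1)$-caps. T\'oth and Valtr showed that this costs only one point. We give their argument in coordinates.

\begin{theorem}[T\'oth and Valtr \cite{TV98,TV05}] \label{PT}
Let $P$ be a nonempty set with no convex $n$-gon. Then there is a set $S$ of $|P|-1$ points, in general position and with distinct $x$-coordinates, that has no $(n-1)$-cap and no convex $n$-gon.
\end{theorem}
\begin{proof}
Choose coordinates so that a vertex $o$ of the convex hull of $P$ is the origin and the rest of $P$ lies in the half-plane $y>0$. Put
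$$T(x,y)=(x/y,\,-1/y),\qquad S=T(P\setminus\{o\}).$$
The projective map $T$ is a bijection from the half-plane $y>0$ onto the half-plane $y<0$, and both $T$ and its inverse take segments to segments. Hence $S$ is in general position and has no convex $n$-gon. Its $x$-coordinates are distinct, since no line through $o$ contains two other points of $P$.

Suppose that $T(C)$ is an $(n-1)$-cap for some $C\subseteq P\setminus\{o\}$, and let $p\in C$. Some line $y=ax+b$ passes through $T(p)$ and strictly above the other points of $T(C)$. That is, $-1/y\le ax/y+b$ for all $(x,y)\in C$, with equality only at $p$. So the affine function $ax+by+1$ vanishes at $p$ and is positive at all other points of $C\cup\{o\}$. Thus every $p\in C$ is a vertex of the convex hull of $C\cup\{o\}$. So is $o$, and $P$ contains a convex $n$-gon, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
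Let $P$ be a nonempty set with no convex $n$-gon, and take $S$ from Theorem \ref{PT}. Applying Theorem \ref{cupcap} to the three parts given by Theorem \ref{three}, we get
$$|P|-1=|S|\le\binom{2n-6}{n-3}+\binom{2n-7}{n-2}+\binom{2n-8}{n-4}.$$
Three applications of Pascal's rule give
$$\binom{2n-5}{n-2}=\binom{2n-6}{n-3}+\binom{2n-7}{n-2}+\binom{2n-8}{n-4}+\binom{2n-8}{n-3}.$$
Therefore $|P|\le\binom{2n-5}{n-2}-\binom{2n-8}{n-3}+1$, and every larger set contains a convex $n$-gon.
\end{proof}

\begin{corollary}[\cite{NY,MV}]
$\displaystyle\limsup_{n\to\infty}\frac{ES(n)}{\binom{2n-5}{n-2}}\le\frac78.$
\end{corollary}
\begin{proof}
This follows from Theorem \ref{main}, because
\[
\frac{\binom{2n-8}{n-3}}{\binom{2n-5}{n-2}}=\frac{(n-2)(n-3)(n-4)}{(2n-5)(2n-6)(2n-7)}\longrightarrow\frac18. \qedhere
\]
\end{proof}

\end{document}
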